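\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Initial forms and bi-Lipschitz rigidity]{Initial forms and the bi-Lipschitz rigidity of complex quasihomogeneous polynomials in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C\^amara and Fernandes: right bi-Lipschitz equivalence and analytic equivalence coincide for non-homogeneous quasihomogeneous polynomials in two complex variables. The proof compares initial forms. It does not factor the polynomials, match their branches or use any result from singularity theory, and the equality of the weights is part of its conclusion.
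\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polynomial function-germs have continuous moduli under analytic changes of coordinates, as Whitney's family of four lines shows \cite{Wh}, while in bounded degree they have only finitely many topological types \cite{Fu}. Henry and Parusi\'nski \cite{HP} found that moduli persist under \textit{bi-Lipschitz changes of coordinates}, already in the quasihomogeneous family
\[
Y^{3}+tYX^{4}+X^{6}.
\]
Rigidity theorems for families of quasihomogeneous polynomials were then obtained by Fernandes and Ruas \cite{FR} and by C\^amara and Ruas \cite{CR}. Finally, C\^amara and Fernandes \cite{CF} passed from families to arbitrary pairs. Our purpose is to give a simpler proof of their theorem.

We first fix the terminology. By \emph{weights} we mean a pair $\varpi=(p,q)$ of coprime integers with $1\le p<q$. A non-constant polynomial $F\in\C[X,Y]$ is \emph{quasihomogeneous} with weights $\varpi$ and \emph{weighted degree} $\nu$ if
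\begin{equation}\label{eq:qh}
F(X,Y)=\sum_{pi+qj=\nu}a_{ij}X^{i}Y^{j}.
\end{equation}
As in \cite{CF}, it is called \emph{non-homogeneous} unless it has the form $cX^{m}Y^{n}$ or, when $p=1$, the form $cX^{m}(Y-\lambda X^{q})^{n}$. Two function-germs $F,G$ at $0\in\C^2$ are (right) \emph{bi-Lipschitz equivalent} if $F=G\circ\Phi$ for a germ of bi-Lipschitz homeomorphism $\Phi$ of $(\C^{2},0)$. They are \emph{analytically equivalent} if $\Phi$ can be taken biholomorphic.

\begin{theorem}[C\^amara--Fernandes]\label{thm:main}
Two non-homogeneous quasihomogeneous polynomials in $\C[X,Y]$ define bi-Lipschitz equivalent germs at the origin if and only if they define analytically equivalent germs.
\end{theorem}

The polynomials may have multiple factors, they may be divisible by $X$ or $Y$, and their weights are not assumed to be equal.

The proof in \cite{CF} has four stages. The weights are identified through the topological classification of plane curves \cite{Bu,Za,CS}. An a priori estimate is proved for the second component of $\Phi$. A rescaling of $\Phi$ then gives an affine relation between the height functions $F(1,z)$ and $G(1,z)$. Lastly, $F$ and $G$ are factored, the factors are matched with the help of the bi-Lipschitz invariance of the order \cite{RT}, and a change of coordinates is computed, separately for $p=1$ and $p>1$.

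We keep the idea of the third stage, but apply it to the initial forms of \emph{arbitrary} germs (Proposition \ref{prop:initial}). This takes no more work, and it leaves us free to exchange the variables of $G$ and to rescale $G$ with the weights of $F$. Thus we need not know beforehand that the weights agree, or where $\Phi$ sends the branches of $F$. Any mismatch would make the initial form a monomial, and this is exactly what non-homogeneity forbids. The rescaling also supplies the coefficients of the analytic equivalence, so nothing has to be factored. The only tools are the Arzel\`a--Ascoli theorem and elementary function theory in one variable.

Several ingredients come from earlier work. The weighted rescaling followed by Liouville's theorem is due to C\^amara and Fernandes \cite[\S\S3--5]{CF}, who adapted a construction of Sampaio \cite{S}; we prove what we need of it. Height functions were used in the real case in \cite{BFP,Al}, and the idea of following a root of the height function is taken from \cite{Al,CF}. Horns, and the symmetry argument for the equality of weighted orders, appear in the work of Koike and Parusi\'nski on real germs \cite[Prop.~1.4 of the arXiv version]{KP}. Under a horn condition like ours, they show that the weighted order and the degree of the height function of the initial form are preserved. Over $\C$, Proposition \ref{prop:initial} recovers the whole initial form.

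\section{Quasihomogeneous polynomials and initial forms}

Fix weights $\varpi=(p,q)$. We give $\C^{2}$ the norm $\|(x,y)\|=\max\{|x|,|y|\}$.

\medskip
\noindent\textbf{Height function.} The \emph{height function} of the polynomial \eqref{eq:qh} is $F(1,z)=\sum a_{ij}z^{j}$. Since $j$ determines $i$, it is a non-zero polynomial, and together with $\nu$ it determines $F$. It is constant only if $F=cX^{m}$. Since $qj\equiv\nu \pmod p$, the exponents $j$ that occur are all congruent modulo $p$.

\medskip
\noindent\textbf{Weighted automorphisms.} Let $\mathcal{T}_{\varpi}$ be the group of maps
\[
T(X,Y)=(\alpha X,\ \beta Y+\gamma X^{q}),
\]
where $\alpha,\beta\in\C^{*}$, $\gamma\in\C$, and $\gamma=0$ if $p>1$. If $F$ is quasihomogeneous with weights $\varpi$, then so is $F\circ T$, with the same weighted degree. The definition of non-homogeneity says precisely that $F$ is not of the form $M\circ T$ with $M=cX^mY^n$ and $T\in\mathcal{T}_{\varpi}$.

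\medskip
\noindent\textbf{Initial form.} Let $H=\sum b_{ij}X^{i}Y^{j}$ be a non-zero holomorphic germ at $0\in\C^2$. Its \emph{weighted order} $\nu(H)$ is the least value of $pi+qj$ with $b_{ij}\neq0$. Its \emph{initial form} $H_{\varpi}$ is the sum of the terms attaining this value. Thus
\begin{equation}\label{eq:initial}
H(t^{p}x,t^{q}y)=t^{\nu(H)}\big(H_{\varpi}(x,y)+o(1)\big)\quad\text{as }t\to0\text{ in }\C^*,
\end{equation}
uniformly for $(x,y)$ in bounded sets.

\medskip
\noindent\textbf{Horns.} For $C>0$ we consider the \emph{horn}
\[
\Omega_{C}=\{(x,y)\in\C^{2}:\ |y|\le C|x|^{q/p}\}.
\]
Its non-zero points are the points $(t^{p},t^{q}z)$ with $t\in\C^{*}$ and $|z|\le C$. Because $q>p$, we have $\|(x,y)\|=|x|$ for all $(x,y)\in\Omega_{C}$ close to the origin.

\section{Initial forms and bi-Lipschitz equivalence}

This section is devoted to the following proposition, in which neither germ is assumed to be quasihomogeneous.

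\begin{proposition}\label{prop:initial}
Let $F,H\colon(\C^{2},0)\to(\C,0)$ be non-zero holomorphic germs with $F=H\circ\Phi$, where $\Phi$ is a germ of bi-Lipschitz homeomorphism of $(\C^2,0)$. Suppose that there are $C>0$ and non-zero points $P_{k}\to0$ such that $P_{k}\in\Omega_C$ and $\Phi(P_{k})\in\Omega_{C}$ for all $k$. If $F_{\varpi}(1,z)$ is not constant, then $F_{\varpi}=H_{\varpi}\circ T$ for some $T\in\mathcal{T}_{\varpi}$.
\end{proposition}

The next example shows that the horn condition is needed. It also shows how an exchange of the variables will be detected in Section \ref{sec:main}.

\begin{example}
Let $\varpi=(2,3)$, $F=X(Y^{2}-X^{3})$ and $\Phi(x,y)=(y,x)$. Then $F=H\circ\Phi$ with $H=X^{2}Y-Y^{4}$. Here $F_{\varpi}=F$ is non-homogeneous, whereas $H_{\varpi}=X^{2}Y$ is a monomial.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:initial}]
Let $L$ be a Lipschitz constant for both $\Phi$ and $\Phi^{-1}$. Write $P_{k}=(t_{k}^{p},t_{k}^{q}z_{k})$, with $t_{k}\to0$ in $\C^*$ and $|z_{k}|\le C$, and define functions $u_{k},v_{k}$ by
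\[
\Phi(t_{k}^{p},t_{k}^{q}z)=\big(t_{k}^{p}\,u_{k}(z),\ t_{k}^{q}\,v_{k}(z)\big).
\]
On any given disc, for large $k$, the functions $u_k$ and $v_k$ are defined and have Lipschitz constants $L|t_{k}|^{q-p}\to0$ and $L$, respectively. Since $P_{k}$ and $\Phi(P_{k})$ lie in $\Omega_{C}$, for large $k$ we have
\[
|u_{k}(z_{k})|=\frac{\|\Phi(P_{k})\|}{\|P_{k}\|}\in[L^{-1},L],
\qquad |v_{k}(z_{k})|\le CL^{q/p}.
\]
By the Arzel\`a--Ascoli theorem we may therefore assume that, locally uniformly on $\C$, the $u_{k}$ converge to a constant $\alpha\neq0$ and the $v_{k}$ converge to an $L$-Lipschitz function $\phi$. Put $f(z)=F_{\varpi}(1,z)$ and $h(w)=H_{\varpi}(\alpha,w)$.

\medskip
\noindent\textbf{Claim 1.} $\nu(F)=\nu(H)$ and $f=h\circ\phi$.

Evaluate $F=H\circ\Phi$ at $(t_{k}^{p},t_{k}^{q}z)$, with $z$ fixed. By \eqref{eq:initial},
\begin{equation}\label{eq:compare}
t_{k}^{\nu(F)}\big(f(z)+o(1)\big)=t_{k}^{\nu(H)}\big(h(\phi(z))+o(1)\big).
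\end{equation}
As $F_\varpi\ne0$, there is $z$ with $f(z)\neq0$, and hence $\nu(F)\ge\nu(H)$. We have not yet used that $f$ is non-constant. So the same reasoning applies to $H=F\circ\Phi^{-1}$ and the points $\Phi(P_{k})$, and it gives $\nu(H)\ge\nu(F)$. Now \eqref{eq:compare} yields $f=h\circ\phi$.

\medskip
\noindent\textbf{Claim 2.} $\phi(z)=\beta z+\gamma$, where $\beta\neq0$, and $\gamma=0$ if $p>1$.

Since $f$ is non-constant, so are $h$ and $\phi$. Hence the set $E$ of points $z$ at which $f(z)$ is a critical value of $h$ is finite. Near a point outside $E$, the continuous function $\phi$ is the composition of $f$ with a local inverse of $h$, so it is holomorphic there. By Riemann's removable singularity theorem, $\phi$ is entire. Since $|\phi'|\le L$, Liouville's theorem gives $\phi(z)=\beta z+\gamma$, with $\beta\neq0$.

In particular, $f$ and $h$ have the same degree $N\geq1$. If $p>1$, neither has a term of degree $N-1$, because the exponents in each are congruent modulo $p$. Comparing the coefficients of $z^{N-1}$ in $f(z)=h(\beta z+\gamma)$ then gives $\gamma=0$. This proves Claim 2.

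\medskip
Thus $T(X,Y)=(\alpha X,\beta Y+\gamma X^{q})$ belongs to $\mathcal{T}_{\varpi}$. By Claim 1, the quasihomogeneous polynomials $F_{\varpi}$ and $H_{\varpi}\circ T$ have the same weighted degree and the same height function. Hence they are equal.
\end{proof}

\section{From bi-Lipschitz to analytic equivalence}\label{sec:main}

We can now prove a more precise form of Theorem \ref{thm:main}. It contains the explicit statement \cite[Thm.~6.1]{CF} as well as the invariance of the weights.

\begin{theorem}\label{thm:main2}
Let $F,G\in\C[X,Y]$ be non-homogeneous quasihomogeneous polynomials with weights $\varpi=(p,q)$ and $\varpi'=(p',q')$, respectively. If their germs at the origin are bi-Lipschitz equivalent, then $\varpi=\varpi'$ and
\[
F(X,Y)=G(\alpha X,\ \beta Y+\gamma X^{q})
\]
for some $\alpha,\beta\in\C^{*}$ and $\gamma\in\C$, with $\gamma=0$ if $p>1$.
\end{theorem}

\begin{remark}
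The a priori estimate of \cite{CF} (Claim 1 in the proof of Prop.~5.1 there) is derived for $G$ containing a pure power of $Y$. When $X$ divides $G$, one must also consider that $\Phi$ might send the chosen branch of $F$ to the axis $\{x=0\}$. This does happen for the excluded polynomials $F=G=XY$ and $\Phi(x,y)=(y,x)$. In a related problem with $p=1$, Fernandes \cite[\S4]{Fe} rules out the axis by using the invariance of tangency between branches. The proof below covers the case $X\mid G$ without a separate geometric argument.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Since $\mathcal{T}_{\varpi}$ is a group, the statement is symmetric in $F$ and $G$, and we may assume that $q/p\le q'/p'$. Horns and initial forms are taken with respect to $\varpi$. Write $F=G\circ\Phi$. The height function of $F$ is non-constant; let $\lambda$ be one of its roots. Choose $C>0$ bounding the moduli of $\lambda$ and of all the roots of $G(1,w)$.

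The points $P_{k}=(k^{-p},\lambda k^{-q})\in\Omega_{C}$ are zeros of $F$, so for large $k$ the points $\Phi(P_{k})$ are zeros of $G$. A zero $(x,y)$ of $G$ with $0<|x|\le1$ has the form $(s^{p'},s^{q'}w)$ with $G(1,w)=0$, whence
\[
|y|\le C|x|^{q'/p'}\le C|x|^{q/p}.
\]
Thus a zero of $G$ near the origin either lies in $\Omega_{C}$ or has $x=0$. In the second case the exchange $\sigma(x,y)=(y,x)$ sends it into $\Omega_{C}$. Passing to a subsequence, we find $S\in\{\mathrm{id},\sigma\}$ such that $S(\Phi(P_{k}))\in\Omega_{C}$ for all $k$. Put $H=G\circ S$, so that $F=H\circ(S\circ\Phi)$. Proposition \ref{prop:initial} gives
\[
F=F_{\varpi}=H_{\varpi}\circ T\quad\text{for some }T\in\mathcal{T}_{\varpi}.
\]

Since $F$ is non-homogeneous, $H_{\varpi}$ is not a monomial. Let $(a,b)\neq(0,0)$ be the difference of the exponents of two of its terms, so that $pa+qb=0$. These are also terms of $H$. If $H(X,Y)=G(Y,X)$, then $q'a+p'b=0$, and so $q/p=p'/q'<1$, which is false. Therefore $H=G$ and $p'a+q'b=0$. It follows that $q/p=q'/p'$, that is, $\varpi=\varpi'$. Hence $H_{\varpi}=G$ and $F=G\circ T$.
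\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The change of coordinates in Theorem \ref{thm:main2} is biholomorphic. Conversely, every germ of biholomorphism is bi-Lipschitz.
\end{proof}

\end{document}
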